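# Todd Classes of Toric Varieties and Lattice Points, by One Endomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the calculation, announced by Cappell and Shaneson, of the Todd class of a complete simplicial toric variety and of the number of lattice points in a simplex. Their printed formulas fail in dimension three, as an example shows. They become true when each cotangent sum is averaged over a larger group, and we prove them in that form, with no added hypothesis. The proof is an eigenvalue argument for the endomorphism $t\mapsto t^q$. It uses no resolution of singularities, no localization theorem, and no equivariant or orbifold Riemann–Roch theorem.

---

The Todd class of a smooth complete toric variety is the classical product
$$Td(X)=\prod_{j=1}^d\frac{x_j}{1-e^{-x_j}},$$
where $x_1,\dots,x_d$ are the classes of the invariant divisors. Theorem 4 of Cappell and Shaneson [CS] extends this to simplicial varieties by means of cotangent sums, and their Theorem 5 deduces the Ehrhart polynomial of a lattice simplex. We take this calculation as the main result of [CS]. The mapping formula from which it was derived there is discussed below.

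Let $N$ and $M$ be dual lattices of rank $n$. Let $X$ be the toric variety of a complete simplicial fan $\Sigma$ in $N_{\mathbb R}$; it need not be projective. Let $v_1,\dots,v_d$ be the primitive generators of the rays, and $D_1,\dots,D_d$ the corresponding divisors. We identify a cone $\sigma$ with the set of indices of its rays. Write $V(\sigma)$ for its orbit closure, and $m(\sigma)$ for the index of $\sum_{j\in\sigma}\mathbb Zv_j$ in $N\cap\mathbb R\sigma$.

We recall from [F2, §§5.1–5.2] that $A=A_*(X)\otimes\mathbb C=H_*(X;\mathbb C)$ is a ring with unit $[X]$. Its part $A_k$ of complex dimension $k$ is spanned by the $[V(\sigma)]$ with $|\sigma|=n-k$. With $x_j=[D_j]$ and $x_I=\prod_{j\in I}x_j$,
$$\sum_j\langle u,v_j\rangle x_j=0\quad(u\in M),\qquad
x_I=\begin{cases}[V(I)]/m(I),&I\in\Sigma,\\ 0,&I\notin\Sigma.\end{cases}\tag{1}$$

By definition $Td(X)=\operatorname{td}(\mathcal O_X)$, where $\operatorname{td}$ is the transformation of [BFM] from coherent sheaves to $A$. To compute it we need only three of its formal properties [F1, Theorem 18.3 and Example 18.3.11]:

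- it is additive on short exact sequences;
- it commutes with direct image under finite maps;
- it sends a coherent sheaf of generic rank $r$ on a subvariety $V$ to $r[V]$ plus terms of lower dimension.

As in [CS], put $T(X)=\sum_k2^{n-k}Td_k(X)$, where $Td_k(X)\in A_k$.

Next we define the cotangent sums. Let $\iota\colon M\to\mathbb Z^d$ be given by $\iota u=(\langle u,v_j\rangle)_j$. Write $g^a=\prod_j g_j^{a_j}$, and put
$$G=\{g\in(\mathbb C^*)^d: g^{\iota u}=1\text{ for all }u\in M\},\qquad S(g)=\{j:g_j\ne1\}.$$
For a cone $\sigma$ put
$$G_\sigma=\{g\in G:S(g)\subset\sigma\},\qquad \Lambda_\sigma=\iota M+\sum_{j\notin\sigma}\mathbb Ze_j\subset\mathbb Z^d.$$
Thus $G$ is the character group of $\mathbb Z^d/\iota M$. Likewise $G_\sigma$ is the character group of $\mathbb Z^d/\Lambda_\sigma=\operatorname{coker}(M\to\mathbb Z^\sigma)$, which has order $m(\sigma)$. Its elements are given by $g_j=e^{2\pi i\gamma_j(g)}$ with $\sum_{j\in\sigma}\gamma_j(g)v_j\in N$. These are the local groups of the orbifold $X$, and the $g_j$ are the numbers $\lambda_j(g)$ of [CS], read as in [MS].

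For $j\in S(g)$ let
$$c_j(g)=\frac{g_je^{2x_j}+1}{g_je^{2x_j}-1}=\coth\bigl(\pi i\gamma_j(g)+x_j\bigr).$$
For cones $\sigma\subset\tau$, the mock $L$-class of $V(\tau)$ and the cotangent sum are
$$L^{(m)}(\tau)=[V(\tau)]\prod_{j\notin\tau}\frac{x_j}{\tanh x_j},\qquad
\mathcal A_\tau(\sigma)=\frac1{m(\tau)}\sum_{\substack{g\in G_\tau\\ \sigma\subset S(g)}}\ \prod_{j\in\sigma}c_j(g).$$
In particular $\mathcal A_\tau(\emptyset)=1$.

**Theorem 1.** *For every complete simplicial fan $\Sigma$,*
$$T(X)=\sum_{\sigma\in\Sigma}\ \sum_{\substack{\tau\in\Sigma\\ \tau\supset\sigma}}L^{(m)}(\tau)\,\mathcal A_\tau(\sigma).$$

Theorem 4 of [CS] is this formula with $\mathcal A(\sigma)=\mathcal A_\sigma(\sigma)$ in place of $\mathcal A_\tau(\sigma)$. That factor then comes out of the inner sum, which leaves the mock $T$-class of $V(\sigma)$.

The two formulas agree in codimension at most two, the range treated by Pommersheim [P]. Indeed, in that range they could differ only for $|\sigma|=1$ and $|\tau|=2$. Then $\mathcal A(\sigma)=0$, and the constant term of $\mathcal A_\tau(\sigma)$ cancels under $g\mapsto g^{-1}$. In codimension three a correction is necessary.

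**Example.** Let $X=\mathbb P(1,1,1,3)$, with
$$v_1=(1,0,0),\quad v_2=(0,1,0),\quad v_3=(-1,-1,-3),\quad v_4=(0,0,1).$$
Then $x_1=x_2=x_3=\xi$, $x_4=3\xi$, and $\int\xi^3=1/3$. The only singular cone is $\tau_0=\{1,2,3\}$, with group $\{(\omega,\omega,\omega,1):\omega^3=1\}$. The degree of $T(X)$ is $8\chi(\mathcal O_X)=8$.

The degree of $L^{(m)}(\tau)$ is $1$ for each of the four fixed points, and $0$ when $V(\tau)$ has odd dimension. It is $\frac13\int\xi(\xi^2+\xi^2+9\xi^2)=\frac{11}9$ for each of $D_1,D_2,D_3$, and $1$ for $D_4$. The total is $26/3$. All two-dimensional cones are smooth, so the total is the same if each mock class is formed from the invariant divisors of $V(\tau)$ itself.

For the two elements $g\ne1$ of $G_{\tau_0}$, the constant terms of $c_j(g)$ are $\pm i/\sqrt3$. Hence $\mathcal A(\tau_0)$ has constant term zero, and the printed formula gives $26/3$ instead of $8$. Theorem 1 has three more terms of nonzero degree, those with $\tau=\tau_0$ and $|\sigma|=2$. Each contributes $-2/9$, and the total becomes $8$.

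Now let $\Delta\subset M_{\mathbb R}$ be an $n$-simplex with vertices in $M$ and facets $F_1,\dots,F_{n+1}$. The cones of its normal fan are the proper subsets $\sigma$ of $\{1,\dots,n+1\}$, and they correspond to the faces $E_\sigma=\bigcap_{j\in\sigma}F_j$. Let $\nu(E)$ be the volume of a face relative to the lattice in its affine span, so that a vertex has volume $1$. Put $\nu_j=\nu(F_j)$.

**Theorem 2.** *Let $\alpha_s$ be the coefficient of $U^s$ in the following sum over pairs of cones:*
$$\sum_{\sigma\subset\tau}\ \prod_{j\in\tau}(\nu_jU)\prod_{j\notin\tau}\frac{\nu_jU}{\tanh(\nu_jU)}
\sum_{\substack{g\in G_\tau\\ \sigma\subset S(g)}}\ \prod_{j\in\sigma}\coth\bigl(\pi i\gamma_j(g)+\nu_jU\bigr).$$
*For each $r$ choose any face $E_\kappa$ of dimension $r$, and put*
$$\beta_r=\frac{\nu(E_\kappa)}{2^{n-r}\,m(\kappa)\prod_{j\in\kappa}\nu_j}.$$
*Then for every positive integer $k$,*
$$\#(k\Delta\cap M)=\sum_{r=0}^n\alpha_{n-r}\,\beta_r\,k^r.$$

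This is Theorem 5 of [CS] with the same change of group, and with the index $n-r$ where $r$ is misprinted. The example is the variety of the tetrahedron with vertices $0$, $(3,0,0)$, $(0,3,0)$, $(0,0,1)$. Without the change of group, its Ehrhart polynomial would have constant term $13/12$.

The proof indicated in [CS] rests on the stratified multiplicative property of genera, Theorems 1 and 2 there. That property also fails as stated. For a map $f\colon X\to Y$ with general fiber $F$ and simply connected strata, it asserts
$$e(X)=e(Y)e(F)+\sum_{\dim V<\dim Y}\hat e(\overline V)\,\bigl[e(P_{V,f})-e(F)\,e(P_{V,Y})\bigr].$$
When $V$ is a point, $\hat e(\overline V)=1$, and $P_{V,f}$ and $P_{V,Y}$ are the projective completions of the normal cones of $f^{-1}V$ and $V$.

Take for $X$ the blowup of $\mathbb P^1\times\mathbb P^1$ at one point, projected to $Y=\mathbb P^1$. The strata are a point $V$ and an affine line. The fiber $X_0$ over $V$ is a reduced pair of lines meeting once, with trivial normal bundle. So $P_{V,f}=X_0\times\mathbb P^1$ and $P_{V,Y}=\mathbb P^1$. The right side is $4+(6-4)=6$, whereas $e(X)=5$. With intersection homology the right side is $4+(8-4)=8$, and the left is still $5$. A valid version, with cones on links in place of normal cones, is proved in [CMS]. We use neither version.

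We deduce Theorem 1 instead from a formula for all the sheaves $\mathcal O_a=\mathcal O_X(-\sum a_jD_j)$ at once.

**Theorem 3.** *Let $X$ be the toric variety of a complete simplicial fan. For every $a\in\mathbb Z^d$,*
$$\operatorname{td}(\mathcal O_a)=\sum_{g\in G}g^ae^{-a\cdot x}\prod_{j=1}^d\frac{x_j}{1-g_je^{-x_j}}.\tag{2}$$

Each factor is a power series in $x_j$, with constant term $1$ if $g_j=1$ and $0$ otherwise. So the term of $g$ is divisible by $x_{S(g)}$. By (1) it vanishes unless $g$ lies in one of the finite groups $G_\sigma$, and the sum is finite.

Formula (2) is known. It follows from the equivariant Riemann–Roch theorem of Brion and Vergne [BV1], or from Edidin and Graham's Riemann–Roch theorem for quotients [EG]. Our contribution is the proof, which uses neither. We show that three elementary properties determine a function of $a$, and that both sides of (2) have them.

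Fix an integer $q>1$ with $q\equiv1\pmod{m(\sigma)}$ for every cone $\sigma$. Since $q$ is prime to the order of $\operatorname{coker}(M\to\mathbb Z^\sigma)$,
$$M/qM\longrightarrow(\mathbb Z/q)^\sigma\quad\text{is onto for every }\sigma\in\Sigma.\tag{3}$$
Let $\theta\colon X\to X$ be the finite map extending $t\mapsto t^q$ on the torus. It maps each $k$-dimensional orbit closure onto itself with degree $q^k$. Therefore
$$\theta_*\text{ is multiplication by }q^k\text{ on }A_k.\tag{4}$$

For $a\in\mathbb Z^d$ and $u\in M$ let
$$a[u]=\lceil(a-\iota u)/q\rceil\in\mathbb Z^d,$$
rounding each coordinate up. Let $\varepsilon_\sigma(a)$ be $1$ if $a\in\Lambda_\sigma$ and $0$ otherwise. For a function $\varphi$ on $\mathbb Z^d$ put $\nabla_j\varphi(a)=\varphi(a)-\varphi(a+e_j)$, and let $\nabla_I=\prod_{j\in I}\nabla_j$.

**Definition.** A function $\varphi\colon\mathbb Z^d\to A$ is *admissible* if:

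(i) $\varphi(a+\iota u)=\varphi(a)$ for all $u\in M$;

(ii) $\nabla_I\varphi=0$ for $I\notin\Sigma$, and for each $\sigma\in\Sigma$, including $\sigma=\emptyset$,
$$\nabla_\sigma\varphi(a)=\varepsilon_\sigma(a)[V(\sigma)]+\text{terms of lower dimension than }V(\sigma);$$

(iii) $\theta_*\varphi(a)=\sum_{u\in M/qM}\varphi(a[u])$.

By (i), the last sum does not depend on the representatives $u$.

**Lemma.** *There is at most one admissible function.*

*Proof.* Suppose that the difference $\delta$ of two admissible functions is not zero. Choose a maximal set $\sigma\subset\{1,\dots,d\}$ with $\eta=\nabla_\sigma\delta\ne0$. By (ii), $\sigma$ is a cone, and $\eta$ takes its values in $A_0\oplus\dots\oplus A_{k-1}$, where $k=n-|\sigma|$. By maximality $\nabla_j\eta=0$ for $j\notin\sigma$. Together with (i), this makes $\eta$ constant on the cosets of $\Lambda_\sigma$.

Raising $a_j$ by one adds $e_j$ to $a[u]$ if $q$ divides $a_j-\langle u,v_j\rangle$, and otherwise leaves $a[u]$ unchanged. So applying $\nabla_\sigma$ to (iii) gives
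$$\theta_*\eta(a)=\sum_u\eta(a[u]),$$
where the sum is now over those $u\in M/qM$ with $\langle u,v_j\rangle\equiv a_j\pmod q$ for all $j\in\sigma$. By (3) there are exactly $q^k$ of these.

For each of them, $q\,a[u]$ and $a-\iota u$ agree in the coordinates $j\in\sigma$, so $q\,a[u]\equiv a\pmod{\Lambda_\sigma}$. Multiplication by $q$ is the identity on $\mathbb Z^d/\Lambda_\sigma$, because $m(\sigma)$ divides $q-1$. Hence $\eta(a[u])=\eta(a)$, and
$$\theta_*\eta(a)=q^k\eta(a).$$
By (4), $q^k$ is not an eigenvalue of $\theta_*$ on $A_0\oplus\dots\oplus A_{k-1}$. So $\eta=0$, a contradiction. ∎

*Proof of Theorem 3.* We first check that the left side of (2) is admissible. Over the affine chart $U_\tau$ of a cone $\tau$, the sections of $\mathcal O_a$ have as a basis the characters $\chi^w$, $w\in M$, with $\langle w,v_j\rangle\ge a_j$ for all $j\in\tau$.

(i) Multiplication by $\chi^u$ is an isomorphism $\mathcal O_a\to\mathcal O_{a+\iota u}$.

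(ii) Let $Q_I(a)=\mathcal O_a/\sum_{j\in I}\mathcal O_{a+e_j}$. Over $U_\tau$ this sheaf is zero unless $I\subset\tau$. In that case it has as a basis those of the above $\chi^w$ for which $\langle w,v_j\rangle=a_j$ for all $j\in I$. These bases show that for $j\notin I$ the sequence
$$0\to Q_I(a+e_j)\to Q_I(a)\to Q_{I\cup\{j\}}(a)\to0$$
is exact. Hence $\nabla_I\operatorname{td}(\mathcal O_a)=\operatorname{td}(Q_I(a))$, which is zero if $I\notin\Sigma$.

For a cone $\sigma$, the sheaf $Q_\sigma(a)$ is killed by the ideal of $V(\sigma)$. Indeed, over $U_\tau$ with $\tau\supset\sigma$, that ideal is spanned by the regular characters $\chi^w$ with $\langle w,v_j\rangle>0$ for some $j\in\sigma$. Over $U_\sigma$, the basis of $Q_\sigma(a)$ is indexed by a coset of $\sigma^\perp\cap M$ if $a\in\Lambda_\sigma$, and is empty otherwise. Since $V(\sigma)\cap U_\sigma=\operatorname{Spec}\mathbb C[\sigma^\perp\cap M]$, the generic rank on $V(\sigma)$ is $\varepsilon_\sigma(a)$. This gives the required leading term.

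(iii) We have $\theta^{-1}U_\tau=U_\tau$ and $\theta^*\chi^w=\chi^{qw}$. So $\theta_*\mathcal O_a$ splits according to the class of $w$ in $M/qM$. For $w=u+qw'$, the inequality $\langle w,v_j\rangle\ge a_j$ says that $\langle w',v_j\rangle\ge a[u]_j$. Thus
$$\theta_*\mathcal O_a\cong\bigoplus_{u\in M/qM}\mathcal O_{a[u]},\tag{5}$$
and we apply $\operatorname{td}$.

We now check that the right side of (2), which we call $\Phi(a)$, is admissible.

(i) We have $g^{\iota u}=1$ by the definition of $G$, and $\iota u\cdot x=0$ by (1).

(ii) The operator $\nabla_j$ multiplies the term of $g$ by $1-g_je^{-x_j}$. Therefore
$$\nabla_I\Phi(a)=\sum_{g\in G}x_I\,g^ae^{-a\cdot x}\prod_{j\notin I}\frac{x_j}{1-g_je^{-x_j}}.$$
This is zero if $I\notin\Sigma$. If $I=\sigma$ is a cone, its leading term is
$$x_\sigma\sum_{g\in G_\sigma}g^a=\varepsilon_\sigma(a)\,m(\sigma)\,x_\sigma=\varepsilon_\sigma(a)[V(\sigma)].$$

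(iii) By (4), $\theta_*P(x)=q^nP(x/q)$ for every power series $P$. For $h\in G$ put $z_j=h_je^{-x_j/q}$. Expanding each $(1-z_j^q)/(1-z_j)$ as a geometric sum gives
$$\theta_*\Phi(a)=q^{n-d}\sum_{h\in G}z^a\prod_j\frac{x_j}{1-z_j}
=q^{n-d}\sum_{h\in G}\sum_b z^b\prod_j\frac{x_j}{1-h_j^qe^{-x_j}},$$
where $b\in\mathbb Z^d$ runs over the box $a_j\le b_j<a_j+q$.

For an $n$-dimensional cone the map (3) is bijective, so $M/qM\to(\mathbb Z/q)^d$ is injective. It follows that multiplication by $q$ on $\mathbb Z^d/\iota M$ is injective, with cokernel $\mathbb Z^d/(\iota M+q\mathbb Z^d)$ of order $q^{d-n}$. Dually, $h\mapsto h^q$ maps $G$ onto itself, and its kernel is the character group of that cokernel.

Sum first over the $q^{d-n}$ elements $h$ with a given power $h^q=g$. By orthogonality of characters, only the $b$ in $\iota M+q\mathbb Z^d$ survive. The box contains exactly one of these for each $u\in M/qM$, namely $b=\iota u+q\,a[u]$. For this $b$ we have $z^b=g^{a[u]}e^{-a[u]\cdot x}$ for each of the $q^{d-n}$ choices of $h$. Summing over $g$ gives $\theta_*\Phi(a)=\sum_u\Phi(a[u])$.

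Both sides of (2) are admissible, so they are equal by the Lemma. ∎

*Proof of Theorem 1.* Put $a=0$ in (2). Passing from $Td(X)$ to $T(X)$ replaces each $x_j$ by $2x_j$. After replacing $g$ by $g^{-1}$, the term of $g$ is
$$\prod_j\frac{2x_j}{1-g_j^{-1}e^{-2x_j}}
=\prod_{j\in S(g)}x_j\bigl(1+c_j(g)\bigr)\prod_{j\notin S(g)}\Bigl(x_j+\frac{x_j}{\tanh x_j}\Bigr).$$
Multiplied out, this is a sum over sets $\sigma$ and $\tau$,
$$\sum_{\sigma\subset S(g)\subset\tau}x_\tau\prod_{j\notin\tau}\frac{x_j}{\tanh x_j}\prod_{j\in\sigma}c_j(g).$$
By (1), only cones $\tau$ contribute, and for these $x_\tau=[V(\tau)]/m(\tau)$. Summing over $g$ with $\sigma$ and $\tau$ fixed gives $L^{(m)}(\tau)\mathcal A_\tau(\sigma)$. ∎

*Proof of Theorem 2.* Let $H$ be the ample class determined by $\Delta$ on its toric variety $X$. The standard dictionary between polytopes and toric varieties [F2, §5.3] gives
$$\#(k\Delta\cap M)=\sum_r\frac{k^r}{r!}\int H^r\,Td_r(X),\qquad
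\nu(E_\kappa)=\frac1{r!}\int H^r\,[V(\kappa)]\quad(\dim E_\kappa=r).$$
By (1), the $n+1$ classes $x_j$ satisfy $n$ independent linear relations, so they are proportional. Since $\int H^{n-1}x_j=(n-1)!\,\nu_j$, we have $x_j=\nu_jU$ for a single class $U$. Theorem 1 and (1) now read
$$Td_r(X)=2^{r-n}\alpha_{n-r}U^{n-r},\qquad [V(\kappa)]=m(\kappa)\Bigl(\prod_{j\in\kappa}\nu_j\Bigr)U^{n-r}.$$
Hence the coefficient of $k^r$ is $\alpha_{n-r}\beta_r$. ∎

The closest earlier proofs obtain the sum over $g$ from a fixed point theorem. Brion and Vergne [BV1] localize in equivariant $K$-theory and cohomology, and Guillemin [G] uses Kawasaki's theorem for orbifolds. Edidin and Graham [EG] combine Cox's quotient construction, the localization theorem, equivariant Riemann–Roch, and Seshadri's finite covers. Maxim and Schürmann [MS] treat the formulas of [CS] starting from [EG]. The proofs in [CMSS] use either [EG] or localization of the equivariant Todd transformation. Here the Lemma takes the place of all this theory, and even the smooth case is not assumed.

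There are also elementary arguments of narrower scope. Those of [BV2] and [KSW] treat simple polytopes, which correspond to projective $X$. Schenck's induction [S] treats smooth $X$ and takes Ishida's theorem on the Todd genus as its input.

Two of the ideas used above are borrowed. The splitting (5) is due, for smooth varieties, to Thomsen [Th] and Bøgvad [B]; see also [A]. Separating the components of $\operatorname{td}$ by the eigenvalues of Frobenius is a familiar device in characteristic $p$ (see [K]), and Totaro [To] uses the eigenvalues of $\theta$ in a similar way on the homology of toric varieties. We know of no earlier source for the Lemma, for its use to prove (2), or for the two counterexamples.
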